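\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{url,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\End}{\opname{End}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\Tor}{\opname{Tor}}
\newcommand{\RHom}{\opname{RHom}}
\newcommand{\REnd}{\opname{REnd}}
\newcommand{\Spec}{\opname{Spec}}
\newcommand{\IndCoh}{\opname{IndCoh}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ce}{\mathcal{E}}
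\newcommand{\cg}{\mathcal{G}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfn}{\mathbf{n}}

\numberwithin{equation}{section}

\begin{document}

\title[Singular equivalences in consecutive dimensions]{Singular equivalences between isolated singularities of consecutive Krull dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d\geq 3$, we construct infinitely many pairs of commutative isolated singularities of Krull dimensions $d$ and $d+1$ with equivalent singularity categories. The equivalences lift to dg enhancements. Previously, a change in the parity of the dimension of an isolated singularity was known for a single category, which Kalck realized in dimensions $0$, $2$ and $3$.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
The singularity category $D_{sg}(R)$ of a Noetherian ring $R$ is the quotient of its bounded derived category by the perfect complexes \cite{Buchweitz, Orlov04}. It does not determine the Krull dimension of a commutative ring. Indeed, Kn\"orrer \cite{Knoerrer} proved
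\begin{align}\label{E:Knoerrer}
D_{sg}(S/(f))\cong D_{sg}(S\llbracket x,y\rrbracket/(f-xy))
\end{align}
for a complex power series ring $S$ and $0\neq f\in S$. A second family is due to D.~Yang, see \cite{KK17} and also \cite{Kawamata}:
\begin{align}\label{E:Yang}
D_{sg}\left(\C\llbracket y_1,y_2\rrbracket^{\frac1e(1,1)}\right)\cong D_{sg}\left(\frac{\C[z_1,\ldots,z_{e-1}]}{(z_1,\ldots,z_{e-1})^2}\right).
\end{align}
In both families the dimension changes by two. Kalck \cite{K21} discovered that its parity can change as well:
\begin{align}\label{E:Kalck}
D_{sg}\left(\C\llbracket x_1,x_2,x_3\rrbracket^{\frac12(1,1,1)}\right)\cong D_{sg}\left(\C\llbracket y_1,y_2\rrbracket^{\frac14(1,1)}\right).
\end{align}
He then showed that dg equivalences involving a Gorenstein isolated singularity always preserve the parity \cite{K21b}. Recently, Kalck, Kawamata \& Pavic extended \eqref{E:Kalck} to all fields of characteristic different from two \cite[Corollary A.9]{KP}. As far as we know, the category in \eqref{E:Kalck} has remained the only non-zero category realized by isolated singularities of both parities, cf.\ the list in \cite[Section 1]{K21b}. In particular, no such example involved a dimension greater than three.

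We show that the parity changes in all higher dimensions, each time for infinitely many categories. The examples are assembled from the following standard graded algebras.
\begin{itemize}
\item $P_j$ is the polynomial ring in $j$ variables.
\item $A_a=\C[z_1,\ldots,z_a]/(z_1,\ldots,z_a)^2$.
\item $V_e=\C[y_1,y_2]^{\frac1e(1,1)}$ is the $e$th Veronese subring. Thus $V_1=P_2$.
\item $\Gamma=P_3/\big(\prod_{j\neq i}\ell_j \mid 1\leq i\leq 16\big)$, where $\ell_1,\ldots,\ell_{16}$ are linear forms, any three of which are linearly independent. This is the coordinate ring of the $120$ lines $\ell_i=\ell_j=0$ in $\C^3$.
\end{itemize}
We write $T\vee T':=T\times_\C T'$ for the fibre product over the residue field. Geometrically, the two cones are glued at their vertices. For $d\geq 3$ and $r\geq 1$, put
\begin{align}\label{E:Rings}
\begin{split}
R_{d,r}&:=P_d\vee A_{18r}\vee(\Gamma\vee V_3\vee V_{10})^{\vee r},\\
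R'_{d,r}&:=P_{d+1}\vee(\Gamma\vee V_1\vee V_{30})^{\vee r}.
\end{split}
\end{align}
Their completions $\widehat R_{d,r}$ and $\widehat R'_{d,r}$ at the vertex are commutative complete local $\C$-algebras with isolated singularities. They have Krull dimensions $d$ and $d+1$, respectively.

\begin{thm}\label{T:Main}
There is an integer $r_0$ such that, for all $d\geq 3$ and all $r\geq r_0$, there is a $\C$-linear triangle equivalence
\begin{align}\label{E:Main}
D_{sg}\big(\widehat R_{d,r}\big)\cong D_{sg}\big(\widehat R'_{d,r}\big).
\end{align}
It lifts to the dg enhancements. The Grothendieck group of this category is $\Z^{122r}\oplus(\Z/30\Z)^r$.

In particular, for every $d\geq3$, infinitely many pairwise inequivalent triangulated categories occur as singularity categories of isolated singularities both in dimension $d$ and in dimension $d+1$.
\end{thm}

\begin{rem}
(1) Together with \eqref{E:Kalck}, the theorem shows that singular equivalences between isolated singularities of dimensions $d$ and $d+1$ exist for all $d\geq2$. They do not exist for $d=0$, see Proposition \ref{P:ZeroOne}. We have not been able to decide the remaining case $d=1$.

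\noindent
(2) The projective cones associated with \eqref{E:Rings} are connected projective schemes of dimensions $d$ and $d+1$, each with a single singular point. By \cite{Orlov11}, their singularity categories are equivalent after idempotent completion.

\noindent
(3) Unlike the rings in \eqref{E:Kalck}, our rings are neither irreducible nor Cohen--Macaulay. The ring $R'_{d,r}$ is reduced, whereas $R_{d,r}$ has an embedded point at the vertex. We do not know whether there are further normal examples, or whether the dimensions can differ by an odd number greater than three. We have not computed $r_0$.
\end{rem}

\subsection{Strategy of proof}
We describe the dg singularity category of a fibre product as the universal dg category in which a certain system of equations has a solution (Proposition \ref{P:Fibre}). The unknowns are objects, and the coefficients are polynomials in the shift functor with \emph{non-negative} coefficients. We then transform the system for $R_{d,r}$ into the system for $R'_{d,r}$.

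There are two main steps. First, a recursion for the syzygies of the residue field over $\Gamma$ and $V_e$ allows us to use part of the factor $A_{18r}$ to raise $d$ by one. Second, we exchange $V_3\vee V_{10}$ and the rest of $A_{18}$ for $V_1\vee V_{30}$. This is a linear change of variables, which comes from $\Z/3\Z\oplus\Z/10\Z\cong\Z/30\Z$ and $3+10+18=1+30$. On the way, it creates negative coefficients. We avoid them by borrowing summands from the other $r-1$ copies, which is why $r$ has to be large.

Several of the tools have older models. The equation for $A_a$ is the Leavitt algebra description of Smith \cite{Smith} and Chen \& Yang \cite{ChenYang}. The equation for $V_e$ is a relative form of \eqref{E:Yang}, and its proof uses the stabilization argument of \cite{K21}. Proposition \ref{P:Model} imitates the description of extensions of $C^*$-algebras by maps to a Calkin algebra \cite{Busby}, cf.\ \cite{Efimov} for Calkin dg categories. For syzygies over fibre products and over Golod rings, see \cite{DK} and \cite{CDEKPU}. Our moves on systems are analogues of the splittings and amalgamations of symbolic dynamics \cite{Williams, BW}.

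The tools are developed in Sections \ref{S:Framed} and \ref{S:Systems}. The theorem is proved in Section \ref{S:Proof}.

\section{Preparation: framed functors}\label{S:Framed}
\noindent
We work in the $\infty$-category of small, idempotent complete, pretriangulated dg categories over $\C$, cf.\ \cite{Toen}. Limits, colimits and universal properties are understood in this sense. Quotients are dg quotients followed by idempotent completion. We write $\cd^b(T)$ for the dg bounded derived category of finitely generated $T$-modules and put $\cd_{sg}(T)=\cd^b(T)/\langle T\rangle$.

The shift functor is denoted by $\sigma$, and we put
\begin{align}
w:=1+\sigma,\qquad q_j:=1+w+\cdots+w^{j-1},\qquad\text{so that}\quad \sigma q_j=w^j-1.
\end{align}
For $f=\sum a_i\sigma^i\in\N[\sigma]$, let $fX=\bigoplus X[i]^{\oplus a_i}$. We often write $+$ for direct sums. Degrees of complexes are homological.

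Let $T$ be a commutative standard graded $\C$-algebra with irrelevant ideal $\fm$ and residue field $k=T/\fm$. Modules need not be graded. We put $tX:=k\otimes^{\mathbb L}_TX$.

\begin{defn}
Let $Y$ be an object of a dg category $\ca$. A \emph{framed functor} of type $T$ with \emph{input} $Y$ is a functor $F\colon\cd^b(T)\to\ca$ together with a morphism $\rho\colon F(k)\to Y$, such that the composition $F(T)\to F(k)\to Y$ is an isomorphism. Its \emph{output} is $F(\fm)$.
\end{defn}

Let $0\to X'\to T^b\to X\to0$ be exact with $X'\subseteq\fm T^b$. Then $F(T^b)\to F(X)\to F(k^b)\to bY$ is an isomorphism. Hence
\begin{align}\label{E:Split}
F(X)\cong bY+\sigma F(X'),
\end{align}
and the second component of this isomorphism is the connecting morphism.

Let $\cc=\cd^b(\C)^s$, with standard generators $E_1,\ldots,E_s$. We only need $s\leq2$. For $Y\in\cc$, let $\cu(T,Y)$ be the universal dg category under $\cc$ with a framed functor $F$ of type $T$ and input $Y$. It is constructed as follows. Let $\cg$ be obtained from $\cd^b(T)\times\cc$ by freely adjoining a morphism $\rho\colon k\to Y$, and let $Z\in\cg$ be the fibre of $T\to k\to Y$. Then
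\begin{align}\label{E:U}
\cu(T,Y)=\cg/\langle Z\rangle\qquad\text{and}\qquad\cu(T,Y)/\langle\cc\rangle=\cd_{sg}(T).
\end{align}

For any object $Z$ of a dg category $\ce$, there are natural triangles \cite{Drinfeld}
\begin{multline}\label{E:Drinfeld}
\RHom(Z,X')\otimes^{\mathbb L}_{\REnd(Z)}\RHom(X,Z)\to\RHom_\ce(X,X')\\ \to\RHom_{\ce/\langle Z\rangle}(X,X')\to.
\end{multline}
Taking $Z=\bigoplus E_i$ and using the five lemma gives the following criterion.

\begin{lem}\label{L:Five}
Let $\Phi\colon\ce\to\ce'$ be a functor under $\cc$, where $\cc$ is a full subcategory of both $\ce$ and $\ce'$. Assume that $\Phi$ induces quasi-isomorphisms on $\RHom(C,X)$ and $\RHom(X,C)$ for all $C\in\cc$ and all $X$ in a set of generators of $\ce$. If $\ce/\cc\to\ce'/\cc$ is fully faithful, then so is $\Phi$.
\end{lem}

Let $\cc^-\supseteq\cc$ be the dg category of $s$-tuples of complexes of vector spaces whose homology is finite dimensional in each degree and vanishes in degrees $\ll0$. The functor $X\mapsto tX\otimes Y$ induces a functor $\cd_{sg}(T)\to\cc^-/\cc$. We form the pullback
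\begin{align}
\ce(T,Y):=\cd_{sg}(T)\times_{\cc^-/\cc}\cc^-.
\end{align}
It contains $\cc$ via $C\mapsto(0,C)$. Morphisms from and to objects of $\cc$ are computed in $\cc^-$. The functor $X\mapsto(X,tX\otimes Y)$ is framed by the augmentation $tk\otimes Y\to Y$. So we obtain a functor $\Phi\colon\cu(T,Y)\to\ce(T,Y)$ under $\cc$.

\begin{prop}\label{P:Model}
The functors $\cc\to\cu(T,Y)$ and $\Phi$ are fully faithful. In particular, for $C\in\cc$ and $X\in\cd^b(T)$, we have
\begin{align}\label{E:Homs}
\begin{split}
\RHom(FX,C)&\cong\RHom(tX\otimes Y,C),\\
\RHom(C,FX)&\cong\RHom(C,tX\otimes Y).
\end{split}
\end{align}
\end{prop}
\begin{proof}
Both $\cd^b(T)$ and $\cc$ are full subcategories of $\cg$. Moreover, $\RHom_\cg(C,X)=0$ and
\[
\RHom_\cg(X,C)=\RHom(Y,C)\otimes\RHom_T(X,k)\cong\RHom(tX\otimes Y,C).
\]
It follows that $\RHom_\cg(Z,C)=0$. So $\RHom(-,C)$ does not change on passing to $\cg/\langle Z\rangle$. This proves that $\cc\to\cu(T,Y)$ is fully faithful and that $\Phi$ induces the first isomorphism in \eqref{E:Homs}.

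The second comparison map in \eqref{E:Homs} is an isomorphism for $X=T$, since $FT\cong Y\in\cc$. Hence it is an isomorphism for all perfect $X$. In $\cg$, we have $\RHom(Z,X)\cong X$ and $\REnd(Z)\cong T$, and $\RHom(C,Z)\cong\RHom(C,Y)[-1]$ is bounded. By \eqref{E:Drinfeld},
\[
\RHom(C,FX)\cong X\otimes^{\mathbb L}_T\RHom_\cg(C,Z)[1].
\]
So there is a constant $c$, depending only on $C$ and $Y$, such that both sides of the comparison map have homology in degrees $\geq j-c$ whenever $X$ has homology in degrees $\geq j$. Truncating a free resolution gives, for each $j$, a morphism from a perfect complex to $X$ whose cone has homology in degrees $\geq j$. This proves the second isomorphism for all $X$.

By the definition of the pullback, the projections $\ce(T,Y)\to\cd_{sg}(T)$ and $\cc^-\to\cc^-/\cc$ have the same fibres on morphism complexes. So \eqref{E:Drinfeld} shows that $\ce(T,Y)/\cc\to\cd_{sg}(T)$ is fully faithful. By \eqref{E:U}, we can now apply Lemma \ref{L:Five}.
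\end{proof}

We need one more fact about $\Gamma$ and $V_e$. We attach to these algebras the following data, which satisfy $\sigma\theta=w^n-1+v$.
\begin{align}\label{E:Table}
\begin{array}{c|c|c|c}
T&n&v&\theta\\ \hline
\Gamma&3&16\sigma^2+15\sigma^3&3+19\sigma+16\sigma^2\\
V_e&2&(e-1)\sigma&e+1+\sigma
\end{array}
\end{align}
For a complex $W$ of vector spaces, let $p(W)=\sum_i\dim H_i(W)\,\sigma^i$.

\begin{lem}\label{L:Golod}
Let $T$ be $\Gamma$ or $V_e$. There is a triangle $G\to k\to vk\to$ in $\cd^b(T)$, where $G$ is perfect and has finite dimensional total homology. The induced map $G\otimes^{\mathbb L}_T\fm\to t\fm$ is injective on homology, and $p(G\otimes^{\mathbb L}_T\fm)=\theta$.
\end{lem}
\begin{proof}
For $T=V_e$, let $G$ be the Koszul complex on the regular sequence $y_1^e,y_2^e$. It resolves $T/(y_1^e,y_2^e)\cong A_{e-1}$, which gives the triangle.

For $T=\Gamma$, let $G$ be the Koszul complex on the three variables. The Hilbert--Burch resolution
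\[
0\to P_3(-16)^{15}\to P_3(-15)^{16}\to P_3\to\Gamma\to0
\]
shows that its non-zero homology modules are $H_0=k$, $H_1=k(-15)^{16}$ and $H_2=k(-16)^{15}$. The complex $\tau_{\geq1}G$ is determined by a class of internal degree zero in $\Ext^2_T(H_1,H_2)$. This class vanishes, since $\Tor_2^T(H_1,k)$ lies in internal degrees $\geq17$. So $\tau_{\geq1}G\cong(16\sigma+15\sigma^2)k$, which gives the triangle.

In both cases, $G$ is the Koszul complex on $n$ linearly independent linear forms. Hence $tG\to tk$ is injective on homology: it is the inclusion of an exterior algebra in $\Tor^T(k,k)$, cf.\ \cite[Section 6.3]{Avramov}. Thus $(1-v)p(tk)=w^n$. Since $\sigma p(t\fm)=p(tk)-1$, we obtain
\begin{align}\label{E:Count}
p(t\fm)=\theta+v\,p(t\fm).
\end{align}
Next, $p(G)=1+v/\sigma$ and $p(tG)=w^n$. For degree reasons, the map $G\to tG$ has rank one on homology. Its fibre is $G\otimes^{\mathbb L}_T\fm$, so $p(G\otimes^{\mathbb L}_T\fm)=(v+w^n-1)/\sigma=\theta$. By \eqref{E:Count}, all connecting maps in the long exact homology sequence of $G\otimes^{\mathbb L}_T\fm\to t\fm\to v\,t\fm\to$ vanish.
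\end{proof}

For objects $x,Y$ of a dg category $\ca$, we consider two kinds of \emph{equations}.
\begin{itemize}
\item A solution of the \emph{linear} equation $x=Y$ is an isomorphism $x\cong Y$.
\item A solution of $x=T\langle Y\rangle$ is a framed functor $F$ of type $T$ with input $Y$, together with an isomorphism $x\cong F(\fm)$.
\end{itemize}
Solutions form spaces, which are functorial in $\ca$. In the next proposition, $z$ and $x'$ are additional unknown objects. `Equivalent' means that the spaces of solutions are equivalent, naturally in $\ca$ and in the objects $x,Y,Y_1,Y_2$.

\begin{prop}\label{P:Rules}\leavevmode
\begin{itemize}
\item[(a)] $x=P_j\langle Y\rangle$ is equivalent to $x=q_jY$.
\item[(b)] $x=A_a\langle Y\rangle$ is equivalent to the pair $z=Y+a\sigma z$, \ $x=az$.
\item[(c)] $x=V_e\langle Y\rangle$ is equivalent to the pair
\[
z=eY+(e-1)\sigma z,\qquad x=(e+1)Y+e\sigma z.
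\]
\item[(d)] For $T$ as in \eqref{E:Table}, $x=T\langle Y_1+Y_2\rangle$ is equivalent to the pair
\[
x'=T\langle vY_1+Y_2\rangle,\qquad x=x'+\theta Y_1.
\]
\end{itemize}
\end{prop}
\begin{proof}
In each case, it suffices to identify the two universal dg categories under $\cc$ in such a way that the objects $x$ correspond. In (a)--(c), we take $s=1$ and $Y=E_1$.

(a) Since $\cd_{sg}(P_j)=0$, we have $\ce(P_j,Y)=\cc$. By Proposition \ref{P:Model}, $\cu(P_j,Y)=\cc$ and $F(\fm)=t\fm\otimes Y=q_jY$.

(b) The category $\cd^b(A_a)$ is generated by $k$, and $\REnd(k)$ is the free algebra on $\Ext^1(k,k)$. So a functor $F$ is the same as an object $z=F(k)$ with a morphism $\partial\colon z\to a\sigma z$. The fibre of $\partial$ is $F(A_a)$. Hence $\rho\colon z\to Y$ is a framing if and only if $(\rho,\partial)$ is an isomorphism. The output is $az$.

(c) For $e=1$, this follows from (a). Let $e\geq2$ and let $S_i\subseteq\C[y_1,y_2]$ be the $V_e$-submodule generated by the forms of degree $i$. In the minimal resolution of the ideal $(y_1,y_2)^i$, take the degrees congruent to $i$ modulo $e$. This gives exact sequences
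\begin{align}\label{E:Ver}
0\to M^{i}\to V_e^{i+1}\to S_i\to0\qquad(1\leq i\leq e),
\end{align}
where $M:=S_{e-1}$. Note that $S_e=\fm$. So \eqref{E:Split} yields
\[
FM\cong eY+(e-1)\sigma FM\qquad\text{and}\qquad F\fm\cong(e+1)Y+e\sigma FM.
\]
By (b), the first isomorphism defines a functor $\Psi\colon\cu(A_{e-1},eY)\to\cu(V_e,Y)$ under $\cc$ with $\Psi z=FM$. It remains to show that $\Psi$ is an equivalence. We check the assumptions of Lemma \ref{L:Five}.

Iterating the equation for $z$ gives $z\cong C_j+(e-1)^j\sigma^jz$ with $C_j\in\cc$. By \eqref{E:Homs}, in any fixed degree and for $j\gg0$, the last summand contributes nothing to the homology of $\RHom(Y,z)$ or $\RHom(z,Y)$. The same holds after applying $\Psi$. So $\Psi$ induces quasi-isomorphisms on these two complexes.

The induced functor $\cd_{sg}(A_{e-1})\to\cd_{sg}(V_e)$ sends $k$ to $M$. It respects the iterated connecting isomorphisms $\partial_j\colon X\to(e-1)^j\sigma^jX$, where $X$ stands for $k$ or $M$. In both cases, the stable endomorphism ring of $X$ is $\C$. Indeed, $\End(M)=V_e$, the ideal $S_1S_{e-1}=\fm$ acts through free modules, and $M$ is not projective. By \cite{KV} and \cite[Corollary 3.9]{Bel},
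\begin{align}\label{E:KV}
\Hom_{D_{sg}}(X,\sigma^iX)=\varinjlim\nolimits_j\ul{\Hom}(\Omega^{j+i}X,\Omega^jX).
\end{align}
So in both categories, every morphism $X\to\sigma^iX$ has the form $(\sigma^i\partial_j)^{-1}\circ H\circ\partial_{j+i}$ for a scalar matrix $H$ and some $j$. Since $X$ has infinite projective dimension, this morphism is zero only if $H=0$. Thus the induced functor is fully faithful, and so is $\Psi$.

Finally, the vertex is the only singular point of $\Spec V_e$, so $k$ generates $\cd_{sg}(V_e)$ up to summands \cite{Orlov11}. As $\Omega^2k\cong M^e$, the functor $\Psi$ is essentially surjective.

(d) Take $s=2$ and $Y_i=E_i$. Lemma \ref{L:Golod} gives a triangle of functors in $X\in\cd^b(T)$
\[
(G\otimes^{\mathbb L}_TX)\otimes Y_1\to tX\otimes(Y_1+Y_2)\to tX\otimes(vY_1+Y_2)\to.
\]
The first term lies in $\cc$. So the other two terms define isomorphic functors $\cd_{sg}(T)\to\cc^-/\cc$. This identifies $\ce(T,Y_1+Y_2)$ with $\ce(T,vY_1+Y_2)$ under $\cc$. In this category, the two framed functors $F$ and $F'$ are related by triangles
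\[
(G\otimes^{\mathbb L}_TX)\otimes Y_1\to FX\to F'X\to.
\]
Hence, together with $\cc$, their images generate the same thick subcategory. By Proposition \ref{P:Model}, this subcategory is both $\cu(T,Y_1+Y_2)$ and $\cu(T,vY_1+Y_2)$. For $X=\fm$, the first morphism has a retraction in $\cc^-$ by Lemma \ref{L:Golod}, and the retraction lifts by \eqref{E:Homs}. Therefore $F\fm\cong F'\fm+\theta Y_1$.
\end{proof}

\section{Preparation: fibre products and systems of equations}\label{S:Systems}

\begin{defn}
A \emph{system} consists of finitely many variables and, for each variable $x$, one equation $x=f$ or $x=T\langle f\rangle$. Here $f$ is an $\N[\sigma]$-linear combination of the variables. In both cases we call $f$ the \emph{right hand side}. A \emph{solution} in a dg category $\ca$ consists of an object for each variable and a solution of each equation. Two systems are \emph{equivalent} if their spaces of solutions are equivalent, naturally in $\ca$.
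\end{defn}

\begin{prop}\label{P:Fibre}
Let $R=T_0\vee\cdots\vee T_m$. The space of functors $\cd_{sg}(R)\to\ca$ is naturally equivalent to the space of solutions in $\ca$ of the system
\begin{align}\label{E:System}
x_i=T_i\Big\langle\sigma\sum_{j\neq i}x_j\Big\rangle\qquad(0\leq i\leq m).
\end{align}
In particular, fibre products with equivalent systems have equivalent dg singularity categories.
\end{prop}
\begin{proof}
We use the following theorem of Gaitsgory \& Rozenblyum \cite[Chapter 8, Theorem A.1.2]{GR}. If $W$ is the pushout of closed embeddings $W_1\leftarrow W_0\to W_2$ of affine $\C$-schemes of finite type, then the $!$-pullbacks give an equivalence
\[
\IndCoh(W)\cong\IndCoh(W_1)\times_{\IndCoh(W_0)}\IndCoh(W_2).
\]
Passing to left adjoints and compact objects shows that the direct images form a pushout square of bounded derived categories, cf.\ \cite[Corollary 2.5]{Nadler}. By induction on $m$, a functor $\cd^b(R)\to\ca$ is the same as an object $\kappa$, functors $F_i\colon\cd^b(T_i)\to\ca$ and isomorphisms $g_i\colon F_i(k)\to\kappa$.

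Put $x_i=F_i(\fm_i)$ and let $\partial_i\colon F_i(k)\to\sigma x_i$ be the connecting morphism. The irrelevant ideal of $R$ is $\bigoplus\fm_i$. So the functor vanishes on $R$ if and only if $(\partial_ig_i^{-1})_i\colon\kappa\to\bigoplus_i\sigma x_i$ is an isomorphism. We use this isomorphism to eliminate $\kappa$. Then $g_i$ becomes an isomorphism $F_i(k)\to\bigoplus_j\sigma x_j$, together with an identification of its $i$th component with $\partial_i$. Such a morphism amounts to its remaining components $\rho_i\colon F_i(k)\to\bigoplus_{j\neq i}\sigma x_j$. Since $F_i(T_i)$ is the fibre of $\partial_i$, the morphism $(\partial_i,\rho_i)$ is invertible if and only if $\rho_i$ is a framing. This proves the first claim. The second follows by the Yoneda lemma.
\end{proof}

Besides the rules of Proposition \ref{P:Rules}, the following moves and their inverses turn a system into an equivalent one.
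\begin{itemize}
\item[(m1)] \emph{Elimination.} If $x=f$ is linear and $x$ does not occur in $f$, delete $x$ and its equation, and write $f$ for $x$ everywhere else.
\item[(m2)] \emph{Substitution.} If $x=f$ is linear, replace a summand $\sigma^ix$ by $\sigma^if$ in the right hand side of \emph{another} equation.
\item[(m3)] \emph{Amalgamation.} Let $x=f$ and $y=g$ be two different linear equations. Assume that every right hand side is an $\N[\sigma]$-linear combination of $x+y$ and the variables other than $x$. Replace $x$ by a variable $x^+$ with equation $x^+=f+g$, and write $x^+$ for $x+y$ so that $x$ disappears.
\end{itemize}
Indeed, (m1) forgets a contractible choice. In (m2), a solution of $x=f$ identifies the old right hand side with the new one. For (m3), introduce $x^+=x+y$ by the inverse of (m1), and remove $x$ from all other right hand sides by the inverse of (m2). Eliminating $x$ gives $x^+=f+y$, and a substitution gives $x^+=f+g$.

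\section{Proof of the Theorem}\label{S:Proof}
\noindent
Let $R=R_{d,r}$ and $R'=R'_{d,r}$. We show that their systems \eqref{E:System} are equivalent for $r\gg0$. For each of the two rings, let $T_i$ run through the $3r$ factors of the form $\Gamma$ or $V_e$. The symbols $\bfn$ and $\bfm$ below abbreviate linear combinations of variables. All differences are formal and have non-negative coefficients.

\subsection{Raising the dimension}
We start with $R$. Introduce a variable $\varphi$ for the input of the factor $P_d$. By Proposition \ref{P:Rules} (a), the output of this factor is $q_d\varphi$. By (b), the output of $A_{18r}$ is $18rz$ for a new variable $z$. We eliminate both outputs. With $\bfn=18rz+\sum x_i$, the equations for $\varphi$ and $z$ are
\[
\varphi=\sigma\bfn,\qquad z=(w^d-1)\varphi+\sigma\bfn.
\]
By (m2), the second one can be replaced by $z=w^d\varphi$. Eliminating $z$, we arrive at
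\begin{align}\label{E:Sys1}
\varphi=\sigma\bfn,\qquad x_i=T_i\big\langle\sigma(\bfn-x_i)+(w^d-1)\varphi\big\rangle,
\end{align}
where now $\bfn=18rw^d\varphi+\sum x_i$.

We modify the factors $T_i$ one after the other. Let $n,v,\theta$ be the data \eqref{E:Table} of $T_i$. Put $Y_1=\sigma w^{d-n}\varphi$, which makes sense because $d\geq3$. Introduce the variable
\[
x_i^+=x_i+\theta Y_1.
\]
The sum of the terms $\theta Y_1$ for $\Gamma$, $V_3$ and $V_{10}$ is
\begin{align}\label{E:Budget}
\sigma\big(3+19\sigma+16\sigma^2+w(4+\sigma)+w(11+\sigma)\big)w^{d-3}\varphi=18\sigma w^{d-1}\varphi.
\end{align}
So all $3r$ terms $\theta Y_1$ can be taken out of the summand $18rw^d\varphi$ of $\bfn$, and $18rw^{d-1}\varphi$ remains. In particular, by (m2), we can write $x_i^+$ for $x_i+\theta Y_1$ in $\bfn$. After this, $x_i$ occurs only in the right hand side of the equation for $x_i^+$. Since $\sigma\theta=w^n-1+v$, the input of $T_i$ equals $vY_1+Y_2$, where
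\[
Y_2=\sigma(\bfn-x_i^+)+(w^n-1)Y_1+(w^d-1)\varphi.
\]
By Proposition \ref{P:Rules} (d), we can delete $x_i$ and give $x_i^+$ the equation
\[
x_i^+=T_i\langle Y_1+Y_2\rangle=T_i\big\langle\sigma(\bfn-x_i^+)+(w^{d+1}-1)\varphi\big\rangle.
\]
Having done this for all $i$, we rename $x_i^+$ as $x_i$ and obtain the system
\begin{align}\label{E:Sys2}
\begin{gathered}
\varphi=\sigma\bfn,\qquad x_i=T_i\langle\sigma(\bfm-x_i)\rangle,\\
\text{where}\quad\bfn=\varepsilon rw^{d-1}\varphi+\sum x_i,\qquad\bfm=\bfn+q_{d+1}\varphi
\end{gathered}
\end{align}
and $\varepsilon=18$. For $R'$, Proposition \ref{P:Rules} (a) directly gives the system \eqref{E:Sys2}, with the factors $T_i$ of $R'$ and with $\varepsilon=0$.

\subsection{Linear equations}
We treat both systems \eqref{E:Sys2} at once. Introduce variables $y_0=w^{d-1}\varphi$ and $l_0=wy_0$. By (m2), we may write
\[
\bfn=\varepsilon ry_0+\sum x_i,\qquad\bfm=\bfn+y_0+l_0+q_{d-1}\varphi.
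\]
Substitute $\sigma\bfn$ for the first summand in $y_0=\varphi+\sigma q_{d-1}\varphi$. Then substitute the result for the first summand in $l_0=y_0+\sigma y_0$. This gives
\begin{align}\label{E:yl}
y_i=\sigma(\bfm-y_i-e_il_i),\qquad l_i=\sigma(\bfm-l_i)
\end{align}
for $i=0$, where $e_0:=1$.

The equation of a factor $T_i=V_{e}$ can be brought into the same form, with $e_i:=e$. Introduce a variable $y_i=\sigma(\bfm-x_i)$ for its input, apply Proposition \ref{P:Rules} (c) and introduce $l_i=y_i+\sigma z$. By (m2), the two equations in (c) become $z=y_i+(e-1)l_i$ and $x_i=y_i+el_i$. Eliminate $z$ and $x_i$. Now $y_i$ has the equation in \eqref{E:yl}, and $l_i=y_i+\sigma y_i+(e-1)\sigma l_i$. Substituting for the first summand gives the second equation in \eqref{E:yl}.

We rewrite the result without reference to a basis. Let $L$ be the free abelian group with basis $B_R=\{y_0,l_0,y_1,l_1,y_2,l_2\}$ and let $L_0=\Z y_0\oplus\Z l_0$. Put $(e_0,e_1,e_2)=(1,3,10)$. Define linear maps $\mu\colon L\to\Z$ and $\nu\colon L\to L$ and an element $\beta\in L$ by
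\begin{align}\label{E:Data}
\begin{gathered}
\mu(y_i)=\mu(l_i)=1,\qquad\nu(y_i)=e_il_i,\qquad\nu(l_i)=0,\\
\beta=y_1+3l_1+y_2+10l_2+18y_0.
\end{gathered}
\end{align}
From now on, all bases of $L$ are unordered and contain $y_0$ and $l_0$.

Take $r$ copies of $L$ and identify their subgroups $L_0$. Let $\beta^{(j)}$ be the $j$th copy of $\beta$. Given a basis $B_j$ of the $j$th copy for each $j$, we define $\Sigma(B_1,\ldots,B_r)$ as follows. The variables are $\varphi$, the outputs $\gamma_1,\ldots,\gamma_r$ of the factors $\Gamma$, and the elements $x\in\bigcup B_j$. The equations are
\begin{align}\label{E:Sys3}
\begin{gathered}
\varphi=\sigma\bfn,\qquad\gamma_j=\Gamma\langle\sigma(\bfm-\gamma_j)\rangle,\qquad x=\sigma\big(\mu(x)\bfm-x-\nu(x)\big),\\
\text{where}\quad\bfn=\sum_j(\beta^{(j)}+\gamma_j),\qquad\bfm=\bfn+y_0+l_0+q_{d-1}\varphi.
\end{gathered}
\end{align}
This is a system provided that all coefficients are non-negative. We have shown that the system of $R$ is equivalent to $\Sigma(B_R,\ldots,B_R)$.

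\begin{lem}\label{L:Smith}
Let $(e_1',e_2')=(1,30)$. There is a basis $B_{R'}=\{y_0,l_0,y'_1,l'_1,y'_2,l'_2\}$ of $L$ such that
\[
\mu(y_i')=\mu(l_i')=1,\quad\nu(y_i')=e_i'l_i',\quad\nu(l_i')=0,\quad\beta=y_1'+l_1'+y_2'+30l_2'.
\]
Consequently, the system of $R'$ is equivalent to $\Sigma(B_{R'},\ldots,B_{R'})$.
\end{lem}
\begin{proof}
For $i=1,2$, put $\delta_i=l_i-l_0$ and $\tau_i=y_i+e_il_i-e_iy_0-l_0$. These four elements lie in the kernel of $\mu$ and form a basis together with $y_0,l_0$. We have $\nu(\tau_i)=e_i\delta_i$, $\nu(\delta_i)=0$ and $\beta=\tau_1+\tau_2+31y_0+2l_0$. Put
\begin{align*}
\tau_1'&=-9\tau_1-8\tau_2,&\delta_1'&=-27\delta_1-80\delta_2,\\
\tau_2'&=10\tau_1+9\tau_2,&\delta_2'&=\delta_1+3\delta_2.
\end{align*}
Both transformations have determinant $-1$. Moreover, $\nu(\tau_i')=e_i'\delta_i'$ and $\tau_1'+\tau_2'=\tau_1+\tau_2$. So $l_i'=\delta_i'+l_0$ and $y_i'=\tau_i'-e_i'l_i'+e_i'y_0+l_0$ have the required properties.
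\end{proof}

\subsection{Changing the basis}
It remains to pass from $B_R$ to $B_{R'}$ by amalgamations. Define a linear map $\alpha\colon L\to L$ by
\[
\alpha(x)=\mu(x)(\beta+y_0+l_0)-x-\nu(x).
\]
For $x\in B_j$, the equation in \eqref{E:Sys3} reads
\begin{align}\label{E:Alpha}
x=\sigma\alpha(x)+\sigma\mu(x)\Big(\sum_{i\neq j}\beta^{(i)}+\sum_i\gamma_i+q_{d-1}\varphi\Big).
\end{align}

Call a basis $B$ \emph{positive} if $\mu>0$ on $B$ and the elements $\beta$ and $\alpha(x)$, $x\in B$, have non-negative coordinates in $B$. Call it \emph{rich} if, in addition, the coordinates of $\beta$ at $y_0$ and $l_0$ are positive.

A \emph{step} $B\to B^+$ replaces an element $x\in B\setminus\{y_0,l_0\}$ by $x+y$, where $y\in B\setminus\{x\}$. The step is \emph{strong} if $\mu>0$ on $B$ and the elements $\beta$ and $\alpha(x')$, $x'\in B$, have non-negative coordinates in $B^+$. In this case, $B$ and $B^+$ are positive. The step is \emph{weak} if the same holds, except possibly for the coordinates at $y_0$ and $l_0$. In a \emph{chain} of steps, each step may be traversed in either direction.

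\begin{lem}\label{L:Rich}
Each of $B_R$ and $B_{R'}$ is joined to a rich basis by a chain of strong steps.
\end{lem}
\begin{proof}
Let $(y,l,e)$ be $(y_2,l_2,10)$ or $(y_2',l_2',30)$, respectively. We keep the five basis elements different from $y$ and replace $y$ successively by
\[
y+l,\qquad y+2l,\qquad y+3l,\qquad y+3l-l_0,\qquad y+3l-l_0-y_0.
\]
This is a chain of steps, and $\mu$ is positive on all elements that occur. Let $\Pi$ be the monoid generated by $y+3l$ and the five fixed elements. Its elements have non-negative coordinates in all six bases. So it suffices to check that $\Pi$ contains $\beta$ and all relevant values of $\alpha$.

Since $e\geq4$, it contains $\beta$ and the values of $\alpha$ on the five fixed elements. It also contains $\alpha(y)$, which is a non-negative combination of the fixed elements. Hence it contains $\alpha(y+il)$ for $i\geq0$. Finally, $e\geq6$ shows that it contains
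\begin{align*}
\alpha(y+3l-l_0)&=3\alpha(y)+2y+(2e-3)l+l_0,\\
\alpha(y+3l-l_0-y_0)&=2\alpha(y)+y+(e-3)l+2l_0+y_0.
\end{align*}
The last basis is rich, because $\beta-(y+3l)\in\Pi$ and $y+3l$ is the sum of $y_0$, $l_0$ and the new basis element.
\end{proof}

\begin{lem}\label{L:Weak}
The bases $B_R$ and $B_{R'}$ are joined by a chain of weak steps.
\end{lem}
\begin{proof}
We use bars for images in $\ol L=L/L_0\cong\Z^4$. The element $\ol\beta$ is primitive. Call a basis of $\ol L$ \emph{good} if all coordinates of $\ol\beta$ are strictly positive.

We first show that any two good bases are joined by a chain of steps $\ol x\mapsto\ol x+\ol y$ through good bases. We pass to dual bases $c_1,\ldots,c_4$. Then steps and their inverses have the form $c_i\mapsto c_i\pm c_j$, and good means that all $c_i(\ol\beta)>0$. Subtracting smaller values from larger ones, we reach a basis with $c_i(\ol\beta)=1$ for all $i$. Call such a basis \emph{reduced}.

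For a reduced basis and distinct $i,j,h$, the passage
\[
c_i\mapsto c_i+c_j\mapsto c_i+c_j-c_h
\]
runs through good bases and ends in a reduced basis. The reduced bases containing $c_4$ are the sets $\{c_4,c_4+u_1,c_4+u_2,c_4+u_3\}$, where $u_1,u_2,u_3$ is a basis of $\ol\beta^\perp$. Taking $h=4$ or $j=4$ above realizes all elementary transformations of $u_1,u_2,u_3$. Together with permutations, these generate $\opname{GL}(3,\Z)$. So two reduced bases are joined whenever they share an element. Two functionals with value $1$ on $\ol\beta$ lie in a common reduced basis if their difference is primitive. Every element of $\ol\beta^\perp$ is a sum of primitive elements, so all reduced bases are joined.

Now we lift this to $L$. Call a basis $B$ of $L$ \emph{admissible} if the induced basis $\ol B$ of $\ol L$ is good, $\mu>0$ on $B$, and $\ol{\alpha(x)}$ has non-negative coordinates in $\ol B$ for all $x\in B$. Both $B_R$ and $B_{R'}$ are admissible. Adding $y_0$ or $l_0$ to an element $x$ increases $\mu(x)$ by one and $\ol{\alpha(x)}$ by $\ol\beta$. This has two consequences.

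First, such an addition is a weak step from an admissible basis to an admissible basis. Two admissible bases with the same image can be moved to a common basis by such additions. Second, consider a step between good bases of $\ol L$. Lift the first basis to $L$ and add a large multiple of $l_0$ to its four elements. We obtain a weak step between admissible bases which lifts the given step. Together with the first part of the proof, these two statements prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
Fix a chain as in Lemma \ref{L:Weak}. Choose $c\geq0$ such that, for each of its steps $B\to B^+$, all coordinates of $\beta$ and of $\alpha(x)$, $x\in B$, in the basis $B^+$ are $\geq-c$. Put $r_0=c+2$, which does not depend on $d$, and let $r\geq r_0$.

Consider $\Sigma(B_1,\ldots,B_r)$ and a step $B_j\to B_j^+$. We claim that the step is an amalgamation (m3) in each of the following cases.
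\begin{itemize}
\item[(i)] The step is strong and all $B_i$ with $i\neq j$ are positive.
\item[(ii)] The step belongs to the fixed chain and all $B_i$ with $i\neq j$ are rich.
\end{itemize}
The equation of $x$ in \eqref{E:Sys3} is additive in $x$. So we only have to check that all right hand sides have non-negative coefficients when expressed in $B_j^+$ and the remaining variables. In case (i), this follows immediately from \eqref{E:Sys3} and \eqref{E:Alpha}. In case (ii), only the coefficients of $y_0$ and $l_0$ are in question. Each $\beta^{(i)}$ with $i\neq j$ contributes at least $1$ to both. For $x\in B_j$, the $r-1$ such terms in \eqref{E:Alpha} compensate the negative coordinates of $\alpha(x)$. In all other right hand sides, negative coordinates can only come from $\beta^{(j)}$, and each copy of $\beta^{(j)}$ is accompanied by at least $r-2\geq c$ terms $\beta^{(i)}$ with $i\neq j$. This proves the claim.

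Now suppose that each $B_i$ is $B_R$ or $B_{R'}$, and that $B_j=B_R$. By Lemma \ref{L:Rich} and (i), we can make all $B_i$ with $i\neq j$ rich. By (ii), we can then move $B_j$ to $B_{R'}$. Using (i) again, we restore the other bases. Doing this for $j=1,\ldots,r$ shows that $\Sigma(B_R,\ldots,B_R)$ and $\Sigma(B_{R'},\ldots,B_{R'})$ are equivalent. Proposition \ref{P:Fibre} yields
\[
\cd_{sg}(R)\cong\cd_{sg}(R').
\]

The vertex is the only singular point of $\Spec R$. By Orlov's theorem \cite{Orlov11}, completion at the vertex induces an equivalence between the idempotent completions of $D_{sg}(R)$ and $D_{sg}(\widehat R)$. The category $D_{sg}(\widehat R)$ is already idempotent complete. Indeed, by \eqref{E:KV}, which holds for all finitely generated modules $X$, every idempotent comes up to shift from an idempotent in the stable module category. There it splits, since finitely generated $\widehat R$-modules form a Krull--Schmidt category. The same applies to $R'$. This proves \eqref{E:Main} together with its dg lift.

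Finally, $K_0(D_{sg}(\widehat R'))=G_0(\widehat R')/\Z[\widehat R']$, where $G_0$ denotes the Grothendieck group of finitely generated modules. The class of the residue field vanishes for $\widehat R'$ and for each of its factors, since they all have $\C\llbracket z\rrbracket$ as a quotient. So their groups $G_0$ agree with those of the punctured spectra. Hence $G_0(\widehat R')$ is the direct sum of the groups $G_0$ of the factors. These are $\Z$ for $\widehat P_{d+1}$, $\Z^{120}$ for $\widehat\Gamma$ and $\Z\oplus\Z/e\Z$ for $\widehat V_e$, cf.\ \cite{PS}. The class $[\widehat R']$ has component $1$ in the first summand. So the quotient is $\Z^{122r}\oplus(\Z/30\Z)^r$.
\end{proof}

\section{Appendix: Dimensions zero and one}
\noindent
The following elementary observation shows that some lower bound on $d$ is necessary.

\begin{prop}\label{P:ZeroOne}
Let $A$ and $R$ be commutative complete local Noetherian $\C$-algebras with residue field $\C$, of Krull dimensions $0$ and $1$, respectively. Assume that $A$ is singular and that $R$ has an isolated singularity. Then $D_{sg}(A)$ and $D_{sg}(R)$ are not triangle equivalent.
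\end{prop}
\begin{proof}
The group $K_0(D_{sg}(A))\cong\Z/(\dim_\C A)\Z$ is finite and non-zero. The normalization of a branch of $R$ is a finite $R$-module isomorphic to $\C\llbracket z\rrbracket$. Multiplication by $z$ shows that the class of the residue field vanishes in $G_0(R)$. So the lengths at the $b$ minimal primes give an isomorphism $G_0(R)\cong\Z^b$. As $R$ is regular at these primes, $[R]$ corresponds to $(1,\ldots,1)$. Therefore $K_0(D_{sg}(R))\cong\Z^{b-1}$ is torsion-free.
\end{proof}

\end{document}
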